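# Cutoff for non-negatively curved diffusions from the triangle inequality for angles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Salez's bound on the mixing window of a non-negatively curved diffusion. Let $f$ be the density of the process with respect to equilibrium. If $\int f^p\,d\mu$ grows slowly, two Poincaré inequalities force $f^{p/2}$ to be nearly parallel to both $1$ and $\sqrt f$. This is impossible until the process has mixed. The argument also improves the dependence on the precision from polynomial to logarithmic.

## 1. Statement and background

### Setting

Let $(P_t)$ be a strongly continuous, self-adjoint Markov semigroup on $L^2(\mu)$, where $\mu$ is a probability measure. Let $L$ be its generator, $\Gamma$ its carré du champ and $\lambda>0$ its spectral gap. A *non-negatively curved diffusion* satisfies

1. the chain rule $\Gamma(\phi(f),g)=\phi'(f)\Gamma(f,g)$ for smooth $\phi$;
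2. the curvature condition $\Gamma P_sg\le P_s\Gamma g$ for $s\ge0$.

The process starts at a point $x$. As in [S1], its law at time $t>0$ is $\mu_t=f_t\mu$, with $f_t>0$ and $f_t\in\mathrm{Dom}(L)$. The total variation distance $d(t)$ between $\mu_t$ and $\mu$ decreases to $0$. Let $t_{\rm mix}(\varepsilon)=\inf\{t>0:d(t)\le\varepsilon\}$. Throughout, we fix $\varepsilon\in(0,\frac12)$ and write
$$t_0=t_{\rm mix}(1-\varepsilon),\qquad t_1=t_{\rm mix}(\varepsilon),\qquad w=t_1-t_0 .$$
Thus $\varepsilon\le d(t)\le1-\varepsilon$ on the window $(t_0,t_1)$, which we may assume is non-empty.

**Theorem 1** (Salez [S1]). *Every non-negatively curved diffusion started from a point satisfies*
$$w\le\frac{3}{\lambda\varepsilon^3}+3\sqrt{\frac{t_0}{\lambda\varepsilon^3}}.$$

We use two textbook facts [BGL, §4.2 and §4.7]. The first is the variational form of the spectral gap:
$$\lambda\operatorname{Var}_\mu(g)\le\int\Gamma g\,d\mu.\tag{1}$$
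The second is the local Poincaré inequality, obtained by differentiating $s\mapsto P_s[(P_{t-s}g)^2]$ and applying the curvature condition:
$$\operatorname{Var}_{\mu_t}(g)=2\int_0^tP_s\Gamma P_{t-s}g(x)\,ds\le2t\int\Gamma g\,d\mu_t.\tag{2}$$

In the main text, conditions 1 and 2 have their usual meaning, as for Langevin diffusions on Euclidean spaces and manifolds. Formally, [S1] imposes them only for $f=f_t$, $g=\log f_t$ and $\phi=\log$. The appendix proves Theorem 1 under that minimal reading too, so no generality is lost.

### Previous proofs

I know of two proofs of Theorem 1. Both use the spectral gap and (2), together with further tools.

- **Varentropy** [S1]; see also [S3, §5.4]. A differential inequality between entropy and varentropy is combined with a reverse Pinsker inequality [S2, Lemma 8] to bound the entropy at an intermediate time. A second stage converts entropy into a mixing time [S2, Lemma 7]. The intermediate time is then optimized.
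- **Transport** (Pedrotti and Salez [PS1]). For log-concave Langevin dynamics, this gives the sharper bound $w\le\frac3\varepsilon\big(\lambda^{-1}+\sqrt{t_0/\lambda}\big)$. The first stage is replaced by Liu's transport–variance inequality and the parabolic regularization estimate of Bobkov–Gentil–Ledoux and Otto–Villani. The second stage and the optimization remain.

There is also a short $\chi^2$ argument of Pedrotti and Salez [PS2, Theorem 1 and Remark 2], which needs no chain rule. It assumes that, for some $\gamma>0$,
$$\gamma\operatorname{Var}_{\mu_t}(g)\le\int\Gamma g\,d\mu_t\qquad\text{for all } t\in(t_0,t_1),\tag{3}$$
and gives $w\le\frac{3}{2\min(\lambda,\gamma)}\log\frac1\varepsilon$. This handles positive curvature but does not give Theorem 1. Indeed, (2) only provides $\gamma=1/(2t_1)$, and the resulting bound exceeds $t_1$.

### What is new

**Theorem 2.** *The chain rule, (1) and (3) imply*
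$$w\le\frac{\log(e/\varepsilon^3)}{\sqrt{\lambda\gamma}}.$$
*In particular, every non-negatively curved diffusion started from a point satisfies*
$$w\le\log(e/\varepsilon^3)\sqrt{2t_1/\lambda}.\tag{4}$$

The proof follows one quantity, with values in $[0,1]$, across the whole window. The further tools listed above are replaced by Cauchy–Schwarz and the triangle inequality for angles. There is no second stage.

For fixed $\varepsilon$, the order $1/\sqrt{\lambda\gamma}$ also follows from the varentropy method [S3, Lemma 5.4]. To my knowledge, the proof below and the logarithmic dependence on $\varepsilon$ in Theorem 2 are new.

## 2. The proof

**Proof of Theorem 2.** Set
$$r=\sqrt{\lambda\gamma},\qquad p=\frac{\sqrt\lambda}{\sqrt\lambda+\sqrt\gamma},\qquad q=1-p,\qquad\text{so that}\qquad\frac{p^2}{\lambda}=\frac{q^2}{\gamma}=\frac{pq}{r}.$$
For $t\in(t_0,t_1)$, write $f=f_t$ and
$$A(t)=\int f^p\,d\mu .$$
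We have $A\le1$ by Jensen's inequality, and $A\ge\int(f\wedge1)\,d\mu=1-d(t)\ge\varepsilon$. Since $\partial_tf=Lf$, integration by parts and the chain rule give
$$A'=pqJ,\qquad\text{where } J=\int f^{p-2}\,\Gamma f\,d\mu.\tag{5}$$

In $L^2(\mu)$, the vector $u=f^{p/2}$ has squared norm $A$. Let $\alpha$ and $\beta$ be its angles with the unit vectors $1$ and $\sqrt f$. Apply (1) to $f^{p/2}$ and (3) to $f^{-q/2}=u/\sqrt f$:
$$
\begin{aligned}
A\sin^2\alpha&=\|u\|^2-\langle u,1\rangle^2=\operatorname{Var}_\mu(f^{p/2})\le\frac{p^2J}{4\lambda}=\frac{A'}{4r},\\
A\sin^2\beta&=\|u\|^2-\langle u,\sqrt f\rangle^2=\operatorname{Var}_{\mu_t}(f^{-q/2})\le\frac{q^2J}{4\gamma}=\frac{A'}{4r}.
\end{aligned}\tag{6}
$$
Let $\theta$ be the angle between $1$ and $\sqrt f$. All three angles lie in $[0,\pi/2]$, and $\theta\le\alpha+\beta$. So one of $\alpha,\beta$ is at least $\theta/2$. Since $\sin\theta\le2\sin(\theta/2)$, we obtain
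$$A'\ge rA\sin^2\theta.\tag{7}$$

Now $\cos\theta=\int\sqrt f\,d\mu$. Cauchy–Schwarz, applied to the factorizations $f=f^pf^q$ and $f=(f\wedge1)(f\vee1)$, gives
$$\cos^2\theta\le A\int f^q\,d\mu\le A,\qquad \cos^2\theta\le(1-d(t))(1+d(t))\le1-\varepsilon^2.\tag{8}$$
Hence $A'\ge rA\,m(A)$, where $m(a)=\max(1-a,\varepsilon^2)$. Integrating over the window and using $a+m(a)\ge1$,
$$rw\le\int_\varepsilon^1\frac{da}{a\,m(a)}\le\int_\varepsilon^1\frac{da}{a}+\int_0^1\frac{da}{m(a)}=1+3\log\frac1\varepsilon .$$
This is the first claim. By (2), we may take $\gamma=1/(2t_1)$, which gives (4). ∎

**Proof of Theorem 1.** Let $K=2\log^2(e/\varepsilon^3)/\lambda$. Then (4) reads $w^2\le K(t_0+w)$, so $w\le K+\sqrt{Kt_0}$. The function $(1+\log z)^2/z$ decreases for $z\ge e$ and is less than $3/2$ at $z=8$. Taking $z=\varepsilon^{-3}>8$ gives $K\le3/(\lambda\varepsilon^3)$. ∎

**Regularity in (5) and (6).** The singularity of the powers at $0$ requires no extra integrability assumption. For $\delta\in(0,1)$, put
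$$h=f+\delta,\qquad A_\delta=\int h^p\,d\mu,\qquad J_\delta=\int h^{p-2}\,\Gamma f\,d\mu.$$
The powers of $h$ that occur are smooth functions of $f$ with bounded derivatives. The same computations, with $f\le h$ in the last one, give
$$A_\delta(t)-A_\delta(s)=pq\int_s^tJ_\delta,\qquad\operatorname{Var}_\mu(h^{p/2})\le\frac{p^2J_\delta}{4\lambda},\qquad\operatorname{Var}_{\mu_t}(h^{-q/2})\le\frac{q^2J_\delta}{4\gamma}.$$
As $\delta\downarrow0$, we have $J_\delta\uparrow J$. The left-hand sides converge by dominated convergence, since $h^p\le f+1$ and $fh^{-q}\le f^p$. So $A$ is absolutely continuous and (5), (6) hold for almost every $t$, which is all the proof uses.

## 3. Remarks

**Cutoff.** Dividing (4) by $t_1$ gives
$$0\le1-\frac{t_{\rm mix}(1-\varepsilon)}{t_{\rm mix}(\varepsilon)}\le\log(e/\varepsilon^3)\sqrt{\frac{2}{\lambda\,t_{\rm mix}(\varepsilon)}}.$$
If $\lambda\,t_{\rm mix}(\varepsilon_0)\to\infty$ along a sequence of processes, the right-hand side tends to $0$ for every small $\varepsilon$. By monotonicity of $t_{\rm mix}$, cutoff follows. This is [S1, Corollary 1].

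**Positive curvature.** If $\Gamma P_s\le e^{-2\kappa s}P_s\Gamma$ with $\kappa>0$, the computation (2) gives (3) with $\gamma=\kappa$. Hence $w\le\log(e/\varepsilon^3)/\sqrt{\lambda\kappa}$. Since $\lambda\ge\kappa$, this implies the bound $w\le3/(\kappa\varepsilon^2)$ of [S1, Theorem 2].

**Credit.** Applying the local Poincaré inequality to a function of the density itself is Salez's idea [S1, S2]. Comparing $\mu_t$ and $\mu$ through an intermediate measure appears in [PS1, PS2], with density proportional to $f\wedge1$ where we use $f^p$. Differentiating $\int f^p\,d\mu$ and applying (1) to $f^{p/2}$ is standard for Rényi divergences of order $p>1$; see for example [VW]. The second inequality in (8) is Le Cam's.

## Appendix. When only the logarithm is an admissible test function

This appendix is not needed for Section 2. Here we assume exactly what [S1] assumes: $f_t$, $\log f_t$, their squares and their product lie in $\mathrm{Dom}(L)$, and conditions 1 and 2 hold for $f=f_t$, $g=\log f_t$, $\phi=\log$.

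We use the limiting case $p=1$ of the argument, in which $(1-A)/q$ becomes the entropy $H=\int f\log f\,d\mu\ge0$. Its dissipation is given by the classical identity
$$-H'=I,\qquad I=\int\Gamma(f,\log f)\,d\mu=-\langle Lf,\log f\rangle .$$
For $t\in(t_0,t_1)$, the two lines of (6) become two lower bounds on $I$.

*From the spectral gap.* Integrate the elementary inequality $(y-z)(\log y-\log z)\ge4(\sqrt y-\sqrt z)^2$, with $y,z$ the values of $f$ at times $0$ and $s$ along the stationary process. By reversibility,
$$\langle f-P_sf,\log f\rangle\ge4\langle\sqrt f-P_s\sqrt f,\sqrt f\rangle\ge4(1-e^{-\lambda s})\operatorname{Var}_\mu(\sqrt f).$$
Divide by $s$ and let $s\downarrow0$. The second inequality in (8) says $\operatorname{Var}_\mu(\sqrt f)\ge\varepsilon^2$, so $I\ge4\lambda\varepsilon^2$.

*From curvature.* Let $\rho$ be the probability measure proportional to $(f\wedge1)\mu$. Then $\varepsilon\rho\le\mu$ and $\varepsilon\rho\le\mu_t$. By Jensen's inequality, $\int\log f\,d\rho\le\log\int f\,d\rho\le\ell$, where $\ell=\log(1/\varepsilon)$. Following [S1], apply (2) to $g=\log f$, for which $f\,\Gamma g=\Gamma(f,\log f)$. We get
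$$2t_1I\ge\int(H-\log f)^2\,d\mu_t\ge\varepsilon\int(H-\log f)^2\,d\rho\ge\varepsilon(H-\ell)_+^2 .$$

Thus $-H'\ge\max\{a,b(H-\ell)_+^2\}$ with $a=4\lambda\varepsilon^2$ and $b=\varepsilon/(2t_1)$. Put $\tau=1/(\lambda\varepsilon^3)$. Integrating over the window and using $\ell\le1/\varepsilon$,
$$w\le\int_0^\infty\frac{dy}{\max\{a,b(y-\ell)_+^2\}}=\frac\ell a+\frac2{\sqrt{ab}}\le\frac\tau4+\sqrt{2\tau(t_0+w)}\le\frac\tau4+\sqrt{2\tau t_0}+\tau+\frac w2 .$$
Therefore $w\le\frac52\tau+\sqrt{8\tau t_0}\le3\tau+3\sqrt{\tau t_0}$, which is Theorem 1. ∎
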